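\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\mm{\mathcal{M}}
\def\cc{\mathcal{C}}
\def\ddb{\frac{\partial \overline{\partial}}{\pi i}}
\def\HR{\omega_{\mathrm{HR}}}
\def\Hdg{\omega_{\mathrm{Hdg}}}

\numberwithin{equation}{section}

\begin{document}

\title[Zhang's $\lambda$-invariant and the Hain-Reed $\beta$-invariant]{A short proof of the relation between Zhang's $\lambda$-invariant and the Hain-Reed $\beta$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} R.~de Jong proved that the functions $(8g+4)\lambda$ and $\beta$ on the moduli space of curves of genus $g \geq 2$ differ by a constant. We give a short proof of this theorem. The main step is to differentiate the formula by which Faltings defined his delta-invariant, and then to let the points in it coincide. Kawazumi's variational formula, the Deligne pairing and the Noether formula are not needed.
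\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The moduli space $\mm_g$ of complex curves of genus $g \geq 2$ carries three natural real-valued functions, due to G.~Faltings \cite{fa}, to R.~Hain and D.~Reed \cite{hrar}, and to S.~Zhang \cite{zh} and N.~Kawazumi \cite{kaw}. This note is about the linear relation between them found by R.~de Jong \cite{dj}. We first recall the definitions.

Let $X$ be a curve of genus $g$, and let $\eta_1,\ldots,\eta_g$ be holomorphic differentials on $X$, orthonormal for $\frac{i}{2}\int_X \eta \wedge \overline{\eta}'$. Put
\[ \alpha_{mn} = \frac{i}{2}\, \eta_m \wedge \overline{\eta}_n \, , \qquad \mu = \frac{1}{g} \sum_{m=1}^g \alpha_{mm} \, . \]
Let $(\phi_\ell)_{\ell \geq 0}$ be a real orthonormal basis of $L^2(X,\mu)$ with $\ddb \phi_\ell = \lambda_\ell \phi_\ell \, \mu$ and $0=\lambda_0<\lambda_1 \leq \ldots$. Let $\delta_F$ be Faltings's delta-invariant, whose definition is formula (\ref{faltings}) below, and put $\delta = \delta_F - 4g\log(2\pi)$.

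\begin{definition} \emph{(Zhang, Kawazumi)} The $\varphi$-invariant\footnote{This is the usual normalization, for which $\varphi = \int_{X \times X} \log G \, h^2$ in the notation of Section \ref{prelim}; cf.\ \cite{djvdl}, Section 1.3. It is the one to which the results of \cite{dj} refer. In Definition 1.1 of the arXiv version of \cite{dj} the factor $i/2$ in $\alpha_{mn}$ is missing.} and Zhang's $\lambda$-invariant are
\[ \varphi = \sum_{\ell>0} \frac{2}{\lambda_\ell} \sum_{m,n=1}^g \left| \int_X \phi_\ell \, \alpha_{mn} \right|^2 \, , \qquad \lambda = \frac{g-1}{6(2g+1)} \varphi + \frac{1}{12} \delta \, . \]
\end{definition}

Write $H=H_1(X,\zz)$. The Ceresa cycle $X-X^-$ defines a section $\nu$ over $\mm_g$ of the bundle of intermediate jacobians of $\wedge^3H/H$. This bundle carries the hermitian biextension line bundle $\hat{\mathcal{B}}$. Let $\mathcal{L}$ be the determinant of the Hodge bundle, with its $L^2$-metric. According to a theorem of Morita, $\nu^*\hat{\mathcal{B}}$ is isomorphic to $\mathcal{L}^{\otimes 8g+4}$ (see \cite{hrar}). The latter bundle thus has two metrics, $\|\cdot\|_{\mathrm{biext}}$ and $\|\cdot\|_{\mathrm{Hdg}}$.

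\begin{definition} \emph{(Hain, Reed)} The $\beta$-invariant is $\beta = \log ( \|\cdot\|_{\mathrm{biext}} / \|\cdot\|_{\mathrm{Hdg}} )$.
\end{definition}

The choice of isomorphism changes $\beta$ only by a constant. For $g=2$ this requires that the isomorphism be algebraic, which we assume (see Section \ref{genustwo}). Let $\Hdg$ be the first Chern form of $\mathcal{L}$, and $(8g+4)\,\HR$ that of $\nu^*\hat{\mathcal{B}}$. We will prove the following two results, which are Theorems 1.4 and 1.5 of \cite{dj}.

\begin{thm} \label{realmain} \emph{(de Jong)} For every $g \geq 2$ the function $(8g+4)\lambda - \beta$ is constant on~$\mm_g$.
\end{thm}

\begin{thm} \label{main} \emph{(de Jong)} For every $g \geq 2$ one has $\ddb \lambda = \HR - \Hdg$ on $\mm_g$.
\end{thm}

The proof in \cite{dj} rests on Kawazumi's formula for the second variation of $\varphi$, which is obtained in \cite{kaw} from Beltrami differentials and the harmonic Magnus expansion. The closest earlier work is de Jong's second proof \cite{djtorus}. There Kawazumi's formula is rederived using the metrized Deligne pairing and the Hain-Pulte description of the pointed harmonic volume, and is then combined with a separate formula for the second variation of $\delta_F$. The Deligne pairing is also the main tool in the related curvature computations of \cite{djvdl} and \cite{gz}.

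Our point is that the definitions of $\delta_F$ and of the Arakelov Green's function already supply what is needed. Applying $\partial\overline{\partial}$ to the definition of $\delta_F$ gives the curvature of the Green's function in families, in terms of flat $1$-forms and the second variation of $\delta_F$ (Proposition \ref{diagonal}). Applying it to the normalization of the Green's function gives two fiber integrals (Proposition \ref{integrals}). These two short propositions replace Kawazumi's formula, the Deligne pairing and the separate treatment of $\delta_F$. Apart from classical facts, the only result quoted in the proof of Theorem \ref{main} is the general formula for the curvature of a biextension metric.

Several ideas come from earlier work. The use of the Poincar\'e-Lelong formula in Proposition \ref{phi}, and of the theorems of Stokes and Fubini in Proposition \ref{ceresa}, follows \cite{djtorus}, Proposition 5.3 and Section~3. The integral $\int P^3$ in which they meet is the analogue for forms of Zhang's expression for the height of the Gross-Schoen cycle (\cite{zh}, Theorem 2.3.5). Granting the Noether formula, Proposition \ref{diagonal} is equivalent to the identities (K1) and (K3) of \cite{djtorus}. Its restriction to the diagonal is Proposition 5.1 of \cite{dj}, proved there with a Wronskian.

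For $g \geq 3$, Theorem \ref{realmain} follows from Theorem \ref{main} as in \cite{dj}, because pluriharmonic functions on $\mm_g$ are constant. This fails on $\mm_2$, whose coarse space is affine. We therefore add a direct computation for $g=2$ in Section \ref{genustwo}.

\section{Preliminaries} \label{prelim}

We work on the universal curve $\cc \to S$ over Teichm\"uller space, and write $\cc^n$ for its fiber powers. Integration along the fibers is denoted by $\int_{\cc/S}$ and $\int_{\cc^2/S}$, and integration over the second coordinate of $(x,y) \in \cc^2$ by $\int_y$. A subscript on a form indicates the coordinates from which it is pulled back. Pullbacks from $S$ are not indicated, and we mostly omit wedge signs. First Chern forms are given by $\ddb \log\|s\|$, for $s$ a local holomorphic generator.

\subsection*{Flat forms} Fix a symplectic basis $e_1,\ldots,e_{2g}$ of $H$, with standard intersection matrix $Q=(Q_{ab})$. Let $\omega_1,\ldots,\omega_g$ be the normalized holomorphic differentials and $\tau$ the period matrix, and put $Y = \mathrm{Im}\,\tau$. Then $\Hdg = \frac{1}{2} \ddb \log \det Y$. On the universal jacobian $J \to S$ write $z = t'+\tau t''$, with real coordinates $(t',t'')=(t^1,\ldots,t^{2g})$. These coordinates identify all fibers of $J$ with $H_\rr/H$. Put
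\[ w_H = \frac{1}{2} \sum Q_{ab} \, dt^a dt^b \, , \qquad \|\theta\| = (\det Y)^{1/4} e^{-\pi N} |\theta(z,\tau)| \, , \]
where $\theta$ is Riemann's theta function and $N = {}^t(\mathrm{Im}\,z) \, Y^{-1} (\mathrm{Im}\,z)$. The following is well known.

\begin{lem} \label{theta} The form $w_H$ has type $(1,1)$, and $\ddb \log \|\theta\| = w_H + \frac{1}{2}\Hdg$ wherever $\theta \neq 0$.
\end{lem}
\begin{proof} Since $\mathrm{Im}\,z = Yt''$, we have
\[ i\,\overline{\partial} N = -{}^tt'' d\overline{z} + \tfrac{1}{2}\, {}^tt'' d\overline{\tau}\, t'' = -{}^tt'' dt' - \tfrac{1}{2}\, d({}^tt'' \overline{\tau}\, t'') \, . \]
Applying $d$ gives $i\,\partial\overline{\partial}N = w_H$, and both claims follow.
\end{proof}

By Riemann's theorem, the zero locus of $\theta$ consists of the effective classes of degree $g-1$, translated by minus a theta characteristic. As $S$ is simply connected, we may write this theta characteristic as $(g-1)\xi$, with $\xi$ a holomorphic section of $\mathrm{Pic}^1(\cc/S)$. Define $u \colon \cc \to J$ by $u(x) = x-\xi$, and put
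\[ \psi^a = u^*dt^a \, , \qquad w = u^*w_H = \frac{1}{2}\sum Q_{ab}\,\psi^a\psi^b \, , \qquad P = \sum Q_{ab}\,\psi^a_x \psi^b_y \, . \]
Here $P$ is a form on $\cc^2$. It is symmetric in $x$ and $y$, and restricts to $2w$ on the diagonal $\Delta$. For integers $m,n$ we have
\begin{equation} \label{quadratic} (m\,u(x)+n\,u(y))^* w_H = m^2 w_x + mn\,P + n^2 w_y \, . \end{equation}
In particular $w$ and $P$ are closed $(1,1)$-forms. On a fiber $X$ the form $w$ restricts to $g\mu$, and the $\psi^a$ restrict to the basis of harmonic $1$-forms dual to the $e_a$. Hence $\int_{\cc/S} \psi^a\psi^b = Q_{ab}$. Expanding $P^2 = -\sum Q_{aa'}Q_{bb'}\,\psi_x^a\psi_x^b\psi_y^{a'}\psi_y^{b'}$ and using $Q\,{}^tQ=1$, we get
\begin{equation} \label{Psquared} \int_{\cc/S} w = g \, , \qquad \int_y P^2 = -2w \, , \qquad \int_{\cc^2/S} P^2 = -2g \, . \end{equation}

\subsection*{The Green's function and the delta-invariant} The Arakelov Green's function $G$ of $X$ is the symmetric function determined by
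\begin{equation} \label{green} \ddb \log G(x,\cdot) = \mu - \delta_x \, , \qquad \int_X \log G(x,\cdot)\,\mu = 0 \, . \end{equation}
Setting $\|1\|=G$ defines a smooth metric on the line bundle $\mathcal{O}(\Delta)$ over $\cc^2$. Let $h$ be its first Chern form. The Poincar\'e-Lelong formula reads
\begin{equation} \label{PL} \ddb \log G = h - \delta_\Delta \, . \end{equation}
The Arakelov metric on the relative cotangent bundle is given in a fiber coordinate $s$ by $\|ds\|(x) = \lim_{y \to x} |s(x)-s(y)|/G(x,y)$. Its first Chern form is $-e^A$, where $e^A = h|_\Delta$. Faltings (\cite{fa}, p.~402) defines $\delta_F$ by the identity
\begin{equation} \label{faltings} \|\theta\|(x_1+\cdots+x_g-y) = e^{-\delta_F/8} \, \frac{\|\det \eta_m(x_n)\|}{\prod_{m<n} G(x_m,x_n)} \prod_{m=1}^g G(x_m,y) \, . \end{equation}
The left hand side stands for the value of $\|\theta\|$ at $\Sigma = u(x_1)+\cdots+u(x_g)-u(y)$, and the determinant is measured in the Arakelov metric.

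We also need an integral formula for $\varphi$ (cf.\ \cite{zh}, Proposition 2.5.3).

\begin{lem} \label{phiintegral} One has $\varphi = \int_{\cc^2/S} \log G \cdot P^2$.
\end{lem}
\begin{proof} On $X \times X$ we have $P = \frac{i}{2}\sum_m ( \eta_m(x)\overline{\eta}_m(y) + \eta_m(y)\overline{\eta}_m(x) )$, and therefore $P^2 = -2\sum_{m,n} \alpha_{mn}(x)\,\overline{\alpha_{mn}}(y)$. By (\ref{green}) we have $\log G(x,y) = -\sum_{\ell>0} \phi_\ell(x)\phi_\ell(y)/\lambda_\ell$ in $L^2$. Multiply and integrate.
\end{proof}

\subsection*{The biextension metric} The lattice $H$ is embedded in $\wedge^3H$ by wedging with $\zeta = \sum_{m=1}^g e_m \wedge e_{g+m}$. Write elements of $\wedge^3H_\rr$ as $v = \sum_{a<b<c} v^{abc} e_a \wedge e_b \wedge e_c$, with $v^{abc}$ extended antisymmetrically. Call $v$ \emph{primitive} if $\sum_{a,b} Q_{ab}v^{abc}=0$ for all $c$. The primitive elements form a complement to $H_\rr \wedge \zeta$, and we write $v_0$ for the primitive part of $v$. The polarization of $\wedge^3H/H$ used in \cite{hrar} and \cite{dj} is $g-1$ times the determinant form on primitive parts, that is,
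\[ \langle v, \tilde{v} \rangle = \frac{g-1}{6} \sum Q_{aa'}Q_{bb'}Q_{cc'}\, v_0^{abc}\, \tilde{v}_0^{a'b'c'} \, , \]
where the sum is over all indices.

As a real torus, the intermediate jacobian of a polarized Hodge structure $V$ of weight $-1$ is $V_\rr/V$. By \cite{hrar}, Proposition 7.3, the first Chern form of $\hat{\mathcal{B}}$ over a family of such tori is the flat $2$-form given by twice the polarization (see also \cite{gz}, Section~2). So if $v \colon S \to \wedge^3H_\rr$ is a smooth lift of $\nu$, then
\begin{equation} \label{biext} (8g+4)\,\HR = \frac{g-1}{6} \sum Q_{aa'}Q_{bb'}Q_{cc'}\, dv_0^{abc} \wedge dv_0^{a'b'c'} \, . \end{equation}

\section{The curvature of the diagonal}

Consider the $2$-form
\[ \gamma = \frac{1}{4g(g-1)} \left( \ddb \delta + 12\,\Hdg \right) \]
on $S$.

\begin{prop} \label{diagonal} On $\cc^2$ one has
\[ h = \frac{1}{g}(w_x+w_y) - P - \gamma \, . \]
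\end{prop}
\begin{proof} Apply $\ddb \log$ to (\ref{faltings}), on the dense open subset of $\cc^{g+1}$ where no factor vanishes. We have $\|\det \eta_m(x_n)\| = (\det Y)^{-1/2}\|\det \omega_m(x_n)\|$, and the $\omega_m$ vary holomorphically. With Lemma \ref{theta} we obtain
\[ \Sigma^*w_H + \frac{1}{2}\Hdg = -\frac{1}{8}\ddb \delta - \Hdg - \sum_m e^A_{x_m} - \sum_{m<n} h_{x_m,x_n} + \sum_m h_{x_m,y} \, . \]
Both sides are smooth forms on the whole of $\cc^{g+1}$, so the equality holds everywhere. We may thus restrict it to $x_1=\cdots=x_g=x$. By (\ref{quadratic}) and $h|_\Delta = e^A$ the result is
\begin{equation} \label{restricted} g^2 w_x - gP + w_y + \binom{g}{2}\gamma = g\,h - \binom{g+1}{2} e^A_x \, . \end{equation}
Restricting further to $y=x$ gives $(g-1)^2w + \binom{g}{2}\gamma = -\binom{g}{2}e^A$, that is,
\begin{equation} \label{eA} e^A = -\frac{2(g-1)}{g}\,w - \gamma \, . \end{equation}
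Substituting (\ref{eA}) into (\ref{restricted}) proves the proposition.
\end{proof}

\begin{prop} \label{integrals} On $S$ one has $\int_{\cc/S} \psi^b w = 0$ for all $b$, and $\int_{\cc/S} w^2 = g^2\gamma$.
\end{prop}
\begin{proof} The normalization in (\ref{green}) says that $\int_y \log G \cdot w_y = 0$. Push-forward of currents along a proper holomorphic map commutes with $\partial\overline{\partial}$, and $w_y$ is a closed $(1,1)$-form. Hence (\ref{PL}) gives $\int_y h\,w_y = w$. On the other hand, by Proposition \ref{diagonal},
\[ \int_y h\,w_y = w + \frac{1}{g}\int_{\cc/S} w^2 - \sum Q_{ab}\,\psi^a \int_{\cc/S} \psi^b w - g\gamma \, . \]
We conclude that
\[ \sum Q_{ab}\,\psi^a \int_{\cc/S} \psi^b w = \frac{1}{g}\int_{\cc/S} w^2 - g\gamma \]
on $\cc$. Contraction with a vertical tangent vector kills the right hand side, which comes from $S$. The $\psi^a$ are linearly independent on each fiber and $Q$ is invertible, so all the $1$-forms $\int_{\cc/S}\psi^b w$ vanish. Then the right hand side vanishes too.
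\end{proof}

\section{Proof of the main theorem}

We now express both sides of Theorem \ref{main} in terms of $\int_{\cc^2/S}P^3$.

\begin{prop} \label{phi} One has $\ddb \varphi + 2g(2g+1)\,\gamma = -\int_{\cc^2/S} P^3$.
\end{prop}
\begin{proof} As $P^2$ is a closed $(2,2)$-form, Lemma \ref{phiintegral} and (\ref{PL}) give
\[ \ddb \varphi = \int_{\cc^2/S} h\,P^2 - 4\int_{\cc/S} w^2 \, . \]
By Proposition \ref{diagonal} and (\ref{Psquared}), the first integral equals
\[ -\frac{4}{g}\int_{\cc/S} w^2 - \int_{\cc^2/S} P^3 + 2g\gamma \, . \]
Now insert $\int_{\cc/S} w^2 = g^2\gamma$.
\end{proof}

\begin{prop} \label{ceresa} One has $(8g+4)\,\HR = -\frac{2(g-1)}{3}\int_{\cc^2/S} P^3$.
\end{prop}
\begin{proof} View $u$ as a map to the fixed torus $H_\rr/H$. For $s \in S$ let $\Gamma_s$ be a $3$-chain with boundary $u_*X_s - (-u)_*X_s$. By the definition of the Abel-Jacobi map, $\nu(s)$ is the class of the element $v(s)$ with components $\int_{\Gamma_s} dt^a dt^b dt^c$. The choice of embedding of $X_s$ does not matter here, since translating $u$ by $e \in H_\rr$ changes $v(s)$ by $2e \wedge \zeta$.

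Fix $s_0 \in S$. For a path from $s_0$ to $s$, let $Z$ be its preimage in $\cc$, so that $\partial Z = X_s - X_{s_0}$. We may take $\Gamma_s = \Gamma_{s_0} + u_*Z - (-u)_*Z$. As $-1$ acts by $-1$ on constant $3$-forms, we find $v^{abc}(s) = v^{abc}(s_0) + 2\int_Z \psi^a\psi^b\psi^c$. This defines a smooth lift $v$ of $\nu$ with
\[ dv^{abc} = 2\,T^{abc} \, , \qquad T^{abc} = \int_{\cc/S} \psi^a\psi^b\psi^c \, . \]
By Proposition \ref{integrals} we have $\sum_{a,b} Q_{ab}T^{abc} = 2\int_{\cc/S} w\,\psi^c = 0$. Thus $dv$ is primitive, and $dv_0 = dv$. Finally
\[ P^3 = -\sum Q_{aa'}Q_{bb'}Q_{cc'}\, \psi_x^a\psi_x^b\psi_x^c\, \psi_y^{a'}\psi_y^{b'}\psi_y^{c'} \, , \]
so Fubini's theorem gives
\[ \int_{\cc^2/S} P^3 = -\sum Q_{aa'}Q_{bb'}Q_{cc'}\, T^{abc} \wedge T^{a'b'c'} \, . \]
Comparison with (\ref{biext}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By the definitions of $\lambda$ and $\gamma$,
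\[ \ddb \lambda + \Hdg = \frac{g-1}{6(2g+1)} \left( \ddb \varphi + 2g(2g+1)\,\gamma \right) \, . \]
By Propositions \ref{phi} and \ref{ceresa} the right hand side is $\HR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realmain} for $g \geq 3$] The definition of $\beta$ gives $\ddb \beta = (8g+4)(\HR-\Hdg)$. So $(8g+4)\lambda-\beta$ is pluriharmonic, and on $S$ it is the real part of a holomorphic function $F$. Each mapping class changes $F$ by an imaginary constant. This gives a homomorphism from the mapping class group to $\rr$, which is zero because that group has finite abelianization \cite{mu}. Hence $F$ descends to $\mm_g$. For $g \geq 3$ the boundary of $\mm_g$ in its Satake compactification has codimension at least two, so holomorphic functions on $\mm_g$ are constant (\cite{hm}, Section 2.C).
\end{proof}

\section{Curves of genus two} \label{genustwo}

Let $g=2$. Then $\wedge^3H/H=0$, so $\nu^*\hat{\mathcal{B}}$ is the trivial hermitian line bundle, and a Morita isomorphism is a trivialization of $\mathcal{L}^{\otimes 20}$. Holomorphic trivializations are far from unique, but algebraic ones are unique up to a scalar. Indeed, an algebraic unit on $\mm_2$ pulls back to a multiple of a power of the discriminant on the space of binary sextics, and invariance under scaling forces the exponent to be zero.

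Let $\chi_{10}$ be the product of the squares of the ten even theta constants. It is a modular form of weight $10$ without zeros on $\mm_2$. Hence $\beta = -2\log\|\chi_{10}\|$ up to a constant, where $\|\chi_{10}\| = (\det Y)^5|\chi_{10}|$. The case $g=2$ of Theorem \ref{realmain} therefore follows from the next proposition. The formula is due to de Jong \cite{djtwo}. The methods of our proof go back to J.-B.~Bost \cite{bo}, and the comparison of theta integrals along different maps to the jacobian also appears in work of R.~Wilms \cite{wi}.

\begin{prop} \label{two} On $\mm_2$ one has $20\lambda = -2\log\|2^{-12}\chi_{10}\| - 40\log(2\pi)$.
\end{prop}

Let $W$ be the set of six Weierstrass points of $X$, and $\iota$ the hyperelliptic involution. The points $p \in W$ are the odd theta characteristics. The even ones are the classes $p+q-r$ with $p,q,r \in W$ distinct, each arising from two of the twenty subsets $\{p,q,r\}$. Let $\theta_p$ be the theta function with the odd characteristic $p$, and let $D_{pq}$ be the jacobian determinant of $(\theta_p,\theta_q)$ at $z=0$. We will use Rosenhain's classical derivative formula (see \cite{ig}), in the form
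\begin{equation} \label{rosenhain} (\det Y)\,|D_{pq}| = \pi^2 \prod_{r \in W \setminus \{p,q\}} \|\theta\|(p+q-r) \qquad (p \neq q) \, . \end{equation}

\begin{proof}[Proof of Proposition \ref{two}] There are positive constants $A,B$, depending on $X$, with
\begin{align}
\|\det \eta_m(x_n)\| &= e^{\delta_F/8}A \, G(x_1,x_2)\,G(x_1,\iota x_2) \, , \label{defA} \\
G(x,\iota x) &= B \prod_{r \in W} G(x,r) \, . \label{defB}
\end{align}
To see this, compare divisors and curvatures. In (\ref{defA}), as a function of $x_1$, each side is the norm of a section with divisor $x_2+\iota x_2$, for a metric of curvature $2\mu$ by (\ref{eA}). So the ratio does not depend on $x_1$, nor by symmetry on $x_2$. In (\ref{defB}) both divisors are $W$. Both curvatures are $6\mu$, by Proposition \ref{diagonal} and $\iota^*\psi^a=-\psi^a$. Now (\ref{faltings}), and (\ref{defB}) in the limit $x \to p \in W$, give
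\begin{align}
\|\theta\|(x_1+x_2-y) &= A\,G(x_1,\iota x_2)\,G(x_1,y)\,G(x_2,y) \, , \label{thetatwo} \\
\prod_{r \in W \setminus \{p\}} G(p,r) &= 2/B \, . \label{productW}
\end{align}
We express $\chi_{10}$, $\varphi$ and $\delta_F$ in terms of $A$ and $B$.

First, multiply (\ref{thetatwo}) over the twenty subsets $\{p,q,r\}$ of $W$. Each pair lies in four of them, so by (\ref{productW})
\begin{equation} \label{chi} \|\chi_{10}\| = A^{20}\,(2/B)^{12} \, . \end{equation}

Next, put $\rho = 2\mu_x\mu_y + P^2/4$ on $X \times X$. By (\ref{Psquared}) it has mass $1$ and both its marginals are $\mu$. By Lemma \ref{phiintegral} we have $\int \log G \cdot \rho = \varphi/4$. By (\ref{quadratic}), the map $(x,y) \mapsto m\,u(x)-u(y)$ pulls $w_H^2$ back to $4m^2\rho$. For $m=1,2$ this map and its translates therefore push $\rho$ forward to the Haar probability measure of the jacobian. Integrate the logarithm of (\ref{thetatwo}) against $\rho$, once with $(x_1,x_2)=(x,p)$ and once with $(x_1,x_2)=(x,x)$. The left hand sides agree, and $\int_X \log G(x,\iota x)\,\mu = \log B$ by (\ref{defB}). Thus $\log A + \varphi/4 = \log A + \log B + \varphi/2$, or
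\begin{equation} \label{phitwo} \varphi = -4\log B \, . \end{equation}

Finally, let $\sigma_p = \sum_m \frac{\partial\theta_p}{\partial z_m}(0)\,\omega_m$. In (\ref{thetatwo}) take $(x_1,x_2)=(x,p)$, divide by $G(x,y)$ and let $y \to x$. This gives $(\det Y)^{1/4}\|\sigma_p\|(x) = A\,G(x,p)^2$. So the determinant of the values of $\sigma_p,\sigma_q$ at the points $p,q$ has norm $(\det Y)^{-1/2}A^2G(p,q)^4$. By (\ref{defA}) the same norm equals $|D_{pq}|(\det Y)^{1/2}e^{\delta_F/8}A\,G(p,q)^2$. Hence
\[ (\det Y)\,|D_{pq}| = e^{-\delta_F/8}A\,G(p,q)^2 \, . \]
By (\ref{thetatwo}) and (\ref{productW}), the right hand side of (\ref{rosenhain}) is $\pi^2A^4G(p,q)^2(2/B)^2$. We conclude that $e^{-\delta_F/8} = (2\pi)^2A^3B^{-2}$, that is,
\begin{equation} \label{deltatwo} \delta = -24\log A + 16\log B - 24\log(2\pi) \, . \end{equation}

From (\ref{phitwo}) and (\ref{deltatwo}) we obtain
\[ 20\lambda = \frac{2}{3}\varphi + \frac{5}{3}\delta = -40\log A + 24\log B - 40\log(2\pi) \, , \]
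and the proposition follows from (\ref{chi}).
\end{proof}

\end{document}
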